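# Membership in moment polytopes of succinctly given representations is in NP and coNP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that membership in the moment polytope of a unitary representation of a compact, connected Lie group is in NP ∩ coNP when the representation is given only by its highest weights in binary. Bürgisser, Christandl, Mulmuley and Walter obtained this classification under two hypotheses: the dimension of the representation is given in unary, and the polytope has maximal dimension. Without the first, their bound is NEXP ∩ coNEXP. We remove both. The main new ingredient is a reduction from an arbitrary representation of a group of dimension $d$ to a representation of a Levi subgroup on a space of dimension $O(d^2)$.

## 1. Introduction and summary of results

The moment polytope of a representation records which irreducible representations occur asymptotically in its symmetric powers. In quantum physics, it records the possible spectra of the one-body marginals of a pure state. A point of the polytope has only as many coordinates as the rank of the group, while the representation is often exponentially larger. This paper shows that both membership and non-membership nevertheless have short proofs.

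We begin with an example. Let $\lambda^{(1)},\dots,\lambda^{(q)}$ be Young diagrams with $k$ boxes and at most $m$ rows. Write $g(\lambda^{(1)},\dots,\lambda^{(q)})$ for the multiplicity of the corresponding irreducible representation of $U(m)^q$ in $\operatorname{Sym}^k((\mathbb C^m)^{\otimes q})$. The problem **MultiKronPolytope** asks, given the row lengths in binary, whether $g(l\lambda^{(1)},\dots,l\lambda^{(q)})>0$ for some integer $l>0$. This is the exact one-body quantum marginal problem for $q$ particles. For $q=3$, Bürgisser, Christandl, Mulmuley and Walter [4] showed that it is in NP ∩ coNP. We allow both $m$ and $q$ to vary.

**Theorem 1.1.** *The problem MultiKronPolytope is in* NP ∩ coNP.

Now let $G$ be a compact, connected Lie group and $M$ a finite-dimensional unitary representation. Denote by $M_\lambda$ the irreducible representation with highest weight $\lambda$. The moment polytope of $M$ is
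$$\Delta_G(M)=\overline{\{\lambda/k \;:\; k>0,\ M_\lambda\text{ occurs in }\operatorname{Sym}^k(M)\}}.$$
The problem **SuccinctMomentPolytope** asks whether $\lambda/k\in\Delta_G(M)$. The group is given by its Dynkin diagram and the dimension of its center. The highest weights of $M$, the highest weight $\lambda$ and the integer $k>0$ are given in binary. Nothing is assumed about $\dim M$ or $\dim\Delta_G(M)$.

**Theorem 1.2.** *The problem SuccinctMomentPolytope is in* NP ∩ coNP.

Theorem 1.1 is the case $G=U(m)^q$, $M=(\mathbb C^m)^{\otimes q}$. The proof also yields a polynomial-time algorithm for every fixed group (Corollary 3.3).

The harder half of Theorem 1.2 is membership in NP. The certificate in [4] is a vector of $M$, which is now too long to write down. Our replacement rests on the classical fact that a large irreducible representation has invariants under the semisimple part of the group. Such an invariant gives a point of the polytope that is fixed by the Weyl group. A ray from this point through $\lambda/k$ never leaves the Weyl chamber, so it leaves the polytope at a face that comes from a Levi subgroup. We repeat the argument on that face until only small irreducible representations remain. The recursion does not branch, and its depth is bounded by the rank plus one.

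### 1.1. Discussion of results

The main theorem of [4] places the membership problem in NP ∩ coNP when $\dim M$ is given in unary and $\dim\Delta_G(M)$ equals the rank. That paper also considers the encoding used here, for which it obtains NEXP ∩ coNEXP. Theorem 1.2 contains the first result and improves the second by an exponential. It covers, for example, stretched plethysm coefficients with an arbitrary inner Young diagram in binary, half-spin representations, and fermionic marginal problems with or without spin [1]. For a promise version of the fermionic problem, the upper bound QMA(2) is known [11].

The later algorithmic work that we know of addresses different questions. Scaling algorithms test membership approximately, in time polynomial in the dimension of the representation and in the inverse accuracy [5, 6]. Doğan, Sakabe and Walter [7] extend this approach to convex optimization over moment polytopes of explicitly given vectors. For quivers, exact membership is decidable in strongly polynomial time [16].

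Our proof uses several known tools.

- The inequalities in section 2.1 come from the Hilbert–Mumford method of [2, 8, 14, 15].
- The relation between faces and Levi subgroups goes back to Brion [3].
- Constructing highest weight modules level by level is standard; see [9].
- Branching to Levi subgroups is certified by Littelmann's paths [10].
- The determinant test and the final rounding argument follow [4].

What is new is the reduction in Theorem 2.5, and the fact that all of these tools can be applied without constructing $M$.

It is suggested in [4] that membership may be decidable in deterministic polynomial time. We do not prove this, even when $\dim M$ is given in unary. Theorem 1.2 does show that the succinct problem is not NP-hard unless NP = coNP.

### 1.2. Organization of the paper

Section 2 contains the structural results. In section 3 we turn them into certificates, first for non-membership and then for membership.

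### 1.3. Notation and conventions

Passing to a finite cover does not change the polytope, so we take $G$ to be a product of simply connected simple groups and circles. We write $T$ for a maximal torus, $W$ for the Weyl group, $r=\dim T$ and $d=\dim G$. Weights lie in $i\mathfrak t^*$, and $h_\alpha\in i\mathfrak t$ is the coroot of a root $\alpha$. Coordinates on $i\mathfrak t$ refer to the simple coroots and the generators of the circles. On $i\mathfrak t^*$ we use the dual coordinates. The coordinates of a coroot have absolute value at most 6, and hence so do the matrix entries of any element of $W$.

We fix a Chevalley basis with root vectors $E_\alpha$, such that $E_\alpha^\dagger=E_{-\alpha}$ in every unitary representation. Its structure constants are integers that can be computed in polynomial time.

For a representation $V$ and $H\in i\mathfrak t$, we write $V(H\ge0)$ for the sum of the weight spaces whose weights $\omega$ satisfy $\omega(H)\ge0$. The spaces $V(H=0)$ and $V(H<0)$ are defined in the same way.

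For a set $I$ of simple roots, $L_I\supseteq T$ is the connected subgroup whose roots are those spanned by $I$, and $W_I$ is its Weyl group. A point $x$ is *$I$-dominant* if $x(h_\alpha)\ge0$ for all $\alpha\in I$. The irreducible representation of $L_I$ with highest weight $\eta$ is denoted $M^I_\eta$.

## 2. The structure of moment polytopes

It is convenient to work with cones. From now on we replace $G$ by $G\times U(1)$, where the new factor acts on $M$ by scalars, and $r,d$ refer to the enlarged group. The generator $H_0$ of the new factor is central and acts as the identity on $M$. Let $B\ge1$ bound the absolute values of the coordinates of all weights of $M$.

Let $L$ be a closed connected subgroup with $T\subseteq L\subseteq G$, and let $V\subseteq M$ be an $L$-subrepresentation. The positive roots of $L$ are those that are positive for $G$. Let $N\subseteq L_{\mathbb C}$ be the unipotent subgroup belonging to the negative roots, and $\mathfrak n$ its Lie algebra. The moment map is
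$$\mu_L(\psi)(X)=\langle\psi,X\psi\rangle\qquad(\psi\in V,\ X\in i\mathfrak l).$$
We identify $i\mathfrak t^*$ with the functionals that vanish on all root spaces, and put
$$D_L(V)=\mu_L(V)\cap i\mathfrak t^*.$$
This set is stable under the Weyl group of $L$. Its dominant part is the *moment cone* $C_L(V)$.

We use the following form of Mumford's theorem [12]. The set $C_L(V)$ is a rational polyhedral convex cone. A rational point $x$ belongs to it if and only if, for some integer $l>0$ with $lx$ integral, there is a nonzero polynomial $f$ on $V$ such that
$$f(n\psi)=f(\psi),\qquad f(t\psi)=t^{\,lx}f(\psi)\qquad(n\in N,\ t\in T_{\mathbb C}).\tag{2.1}$$
In particular, $\lambda/k$ lies in the original polytope if and only if $(\lambda,k)\in C_G(M)$.

### 2.1. Inequalities for moment polytopes

**Definition 2.1.** An element $H\in i\mathfrak t$ is *covering* for $(L,V)$ if $N\cdot V(H\ge0)$ is Zariski dense in $V$. It is *short* if its coordinates are integers of absolute value at most $(rB)^r$.

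The map $N\times V(H\ge0)\to V$ has dense image if and only if its differential is surjective somewhere. By equivariance, $H$ is therefore covering if and only if
$$\mathfrak n\psi+V(H\ge0)=V\quad\text{for some }\psi\in V(H\ge0).\tag{2.2}$$

We include a proof of the following description because we need it for cones of arbitrary dimension.

**Lemma 2.2.** *The cone $C_L(V)$ consists of the $L$-dominant points $x$ such that $x(H)\ge0$ for all short covering $H$. Every covering $H$, short or not, is nonnegative on $C_L(V)$.*

*Proof.* The case $V=0$ is clear, so assume $V\neq0$. Let $H$ be covering and let $f$ satisfy (2.1). Being $N$-invariant, $f$ does not vanish identically on $V(H\ge0)$. Any monomial of its restriction expresses $lx$ as a sum of weights that are nonnegative on $H$. Thus $x(H)\ge0$.

Both sets in the first assertion are rational polyhedral cones. It therefore remains to take a dominant integral $x\notin C_L(V)$ and find a short covering $H$ with $x(H)<0$. We first ignore shortness.

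Put $k=x(H_0)$. If $k<0$, take $H=H_0$. If $k=0$, choose any $H$ with $x(H)<0$, which is possible as $x\ne0$, and add a large multiple of $H_0$. In both cases $V(H\ge0)=V$.

Suppose $k>0$. Let $v$ be a lowest weight vector, of weight $-x$, in the dual of the irreducible $L$-representation with highest weight $x$. If $F$ is a homogeneous $L_{\mathbb C}$-invariant polynomial of degree $l>0$ on the tensor product of $V^{\otimes k}$ with this dual, then $\psi\mapsto F(\psi^{\otimes k}\otimes v)$ satisfies (2.1). Since $x\notin C_L(V)$, this function vanishes. By the Hilbert–Mumford criterion, for each $\psi\ne0$ there is a one-parameter subgroup $\gamma$ that contracts $\psi^{\otimes k}\otimes v$ to zero.

This property is preserved when $\gamma$ is conjugated within its associated parabolic subgroup. That parabolic subgroup shares a maximal torus with the Borel subgroup $T_{\mathbb C}N$. We may thus assume $\gamma(s)=n s^{H'}n^{-1}$ with $n\in N$ and $H'\in i\mathfrak t$ integral. Let $z$ be the least value of $H'$ on a weight occurring in $n^{-1}\psi$. As $N$ fixes $v$, contraction means that $kz>x(H')$. Hence $H=H'-zH_0$ satisfies
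$$x(H)<0,\qquad \psi\in N\cdot V(H\ge0).$$
There are only finitely many subspaces of the form $V(H\ge0)$. So finitely many of these sets cover $V\setminus\{0\}$, and one of them is dense. The corresponding $H$ is covering.

Finally, consider the cone of all $H''$ such that $\omega(H'')\ge0$ for every weight $\omega$ of $V(H\ge0)$. It contains $H$, and all its elements are covering. Intersect it with a coordinate orthant containing $H$. The result is a pointed cone defined by integer inequalities with coefficients bounded by $B$. By Cramer's rule its extreme rays have short generators, and $x$ is negative on one of them. ∎

### 2.2. Levi subgroups and large representations

**Lemma 2.3.** *Let $H\in i\mathfrak t$, let $L'$ be its centralizer in $L$, and let $V'=V(H=0)$.*

1. *$D_{L'}(V')\subseteq D_L(V)$.*
2. *If $H$ is covering and $x\in C_L(V)$ is rational with $x(H)=0$, then $x\in D_{L'}(V')$.*

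*Proof.* If $\psi\in V'$ and $\alpha(H)\ne0$, then $\psi$ and $E_\alpha\psi$ lie in different eigenspaces of $H$ and are orthogonal. Thus $\mu_L(\psi)$ is the extension of $\mu_{L'}(\psi)$ by zero. This proves the first claim.

For the second, take $f$ as in (2.1) and $\psi\in V(H\ge0)$ with $f(\psi)\ne0$. Since $x(H)=0$, we have $f(e^{-tH}\psi)=f(\psi)$ for all real $t$. Letting $t\to\infty$ shows that $f|_{V'}\ne0$. This restriction satisfies (2.1) for $L'$. ∎

For a highest weight $\eta$ of $L$, let $\bar\eta$ be the average of its orbit under the Weyl group of $L$. Equivalently, $\bar\eta$ agrees with $\eta$ on the center of $i\mathfrak l$ and vanishes on the coroots of $L$.

**Lemma 2.4.** *Suppose that $V$ contains an irreducible $L$-representation of dimension greater than $d$, with highest weight $\eta$. Then $\bar\eta\in C_L(V)$, and $D_L(V)+a\bar\eta\subseteq D_L(V)$ for all $a\ge0$.*

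*Proof.* The group $S=[L,L]_{\mathbb C}$ has dimension at most $d$, so it has no dense orbit in this irreducible representation. By Rosenlicht's theorem (see [13]), there is a nonconstant $S$-invariant rational function. Write it as a quotient of coprime polynomials. By unique factorization, $S$ acts on numerator and denominator by a character, which is trivial because $S$ is connected and semisimple.

Hence there is a nonzero homogeneous $S$-invariant polynomial $f$ of some degree $l>0$. Extend it to $V$ by orthogonal projection. The center of $L$ acts on the irreducible summand through $\eta$, so $f$ satisfies (2.1) with $x=\bar\eta$.

If $x\in D_L(V)$, choose $w$ in the Weyl group of $L$ with $wx\in C_L(V)$. By convexity, $w(x+a\bar\eta)=wx+a\bar\eta$ also lies in $C_L(V)$. ∎

### 2.3. Reduction to small representations

A *chain* is a sequence $H_1,\dots,H_s$ of integral elements of $i\mathfrak t$ with the following property. Starting from the set $I_0$ of all simple roots, define
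$$I_i=\{\alpha\in I_{i-1}:\alpha(H_i)=0\};$$
we require that $\alpha(H_i)\ge0$ for all $\alpha\in I_{i-1}$. We then put
$$L_i=L_{I_i},\qquad V_0=M,\qquad V_i=V_{i-1}(H_i=0).$$
Thus $L_i$ is the centralizer of $H_i$ in $L_{i-1}$, and it acts on $V_i$.

**Theorem 2.5.** *A dominant rational point $x$ belongs to $C_G(M)$ if and only if*
$$x\in W\cdot\big(a_0\bar\eta_0+\dots+a_{s-1}\bar\eta_{s-1}+y\big)\tag{2.3}$$
*for some chain of length $s\le r$ and rational numbers $a_i\ge0$, where:*

1. *$\eta_i$ is the highest weight of an irreducible $L_i$-subrepresentation of $V_i$ of dimension greater than $d$, and $\bar\eta_i$ is its average under $W_{I_i}$;*
2. *$y$ is a rational point of $C_{L_s}(V')$ for an $L_s$-subrepresentation $V'\subseteq V_s$ with $\dim V'\le d^2$.*

*The $H_i$, the $a_i$ and $y$ can be chosen with bitsize polynomial in $r$, $\log B$ and the bitsize of $x$.*

*Proof.* Suppose that such data exist. Lemmas 2.3(1) and 2.4 show by downward induction on $i$ that
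$$a_i\bar\eta_i+\dots+a_{s-1}\bar\eta_{s-1}+y\in D_{L_i}(V_i).$$
For $i=0$ this gives $x\in D_G(M)$. As $x$ is dominant, $x\in C_G(M)$.

Conversely, let $x_0=x\in C_G(M)$. Suppose that we have constructed $H_1,\dots,H_i$ and a rational point $x_i\in C_{L_i}(V_i)$. If every irreducible $L_i$-subrepresentation of $V_i$ has dimension at most $d$, we stop and put $s=i$.

Otherwise choose a larger one, with highest weight $\eta_i$, and write $c=\bar\eta_i$. By Lemma 2.4, $c\in C_{L_i}(V_i)$. Define
$$a_i=\min\left\{\frac{x_i(H)}{c(H)}\;:\;H\text{ short and covering for }(L_i,V_i),\ c(H)>0\right\}.$$
The set is finite, and it is nonempty because $H_0$ qualifies. By Lemma 2.2, $a_i\ge0$.

Since $c$ vanishes on the coroots of $L_i$, the point $x_i-a_ic$ is still $I_i$-dominant. By the choice of $a_i$, it satisfies all inequalities of Lemma 2.2. So it lies in $C_{L_i}(V_i)$, and it vanishes on an element $H$ that attains the minimum.

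Choose $u\in W_{I_i}$ such that $H_{i+1}=uH$ is nonnegative on $I_i$. Lemma 2.3(2), followed by conjugation with a representative of $u$ in $L_i$, gives
$$u(x_i-a_ic)\in D_{L_{i+1}}(V_{i+1}).$$
Let $x_{i+1}$ be the $I_{i+1}$-dominant point in its $W_{I_{i+1}}$-orbit. Then
$$x_i=a_i\bar\eta_i+u_ix_{i+1}\quad\text{for some }u_i\in W_{I_i}.\tag{2.4}$$

The point $c$ lies in the linear span of the weights of $V_i$, and $c(H_{i+1})=c(H)>0$. All weights of $V_{i+1}$ vanish on $H_{i+1}$. The span of the weights therefore shrinks at each step, so $s\le r$.

Put $y=x_s$. Since $u_i$ fixes $\bar\eta_j$ whenever $i\ge j$, the equations (2.4) combine to
$$x=u_0\cdots u_{s-1}\big(a_0\bar\eta_0+\dots+a_{s-1}\bar\eta_{s-1}+y\big).$$

Next we find $V'$. Write $y=\mu_{L_s}(\psi)$, and decompose $\psi=\sum_j\psi_j$ along an orthogonal decomposition of $V_s$ into irreducible representations. Then $y=\sum_j\mu_{L_s}(\psi_j)$ in a real vector space of dimension at most $d$. By Carathéodory's theorem for cones, $y=\sum_{j\in J}t_j\mu_{L_s}(\psi_j)$ with $t_j\ge0$ and $|J|\le d$. Hence $y=\mu_{L_s}(\sum_{j\in J}\sqrt{t_j}\,\psi_j)$. Let $V'$ be the sum of the irreducible summands indexed by $J$. Each has dimension at most $d$, so $\dim V'\le d^2$.

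It remains to bound the bitsizes. Each $H_i$ is a Weyl conjugate of a short element. Each $\bar\eta_i$ is obtained from a weight of $M$ by solving a linear system with a Cartan matrix. Finally,
$$x_{i+1}=u_i^{-1}\Big(x_i-\frac{x_i(H)}{c(H)}\,c\Big)$$
is a *linear* function of $x_i$, whose matrix has bitsize bounded by a fixed polynomial in $r$ and $\log B$. A product of at most $r$ such matrices has polynomial bitsize. The same therefore holds for all $x_i$ and $a_i$. ∎

## 3. The general membership problem

### 3.1. Specification of the problem instance

As in [4], the group is a list of circles and simple factors, each simple factor given by its type and its rank in unary. The representation $M=M_{\nu_1}\oplus\dots\oplus M_{\nu_p}$ is the list of its highest weights in binary. Unlike in [4], its dimension is not supplied. We must decide whether the dominant integral point $x=(\lambda,k)$ lies in $C_G(M)$.

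One could also allow multiplicities in binary. By the Carathéodory argument above, capping them at $d$ does not change the cone.

Let $n$ be the length of the input. Then $r\le n+1$ and $d=O(n^2)$. Every weight $\omega$ of $M$ lies in the convex hull of some orbit $W\nu_j$. Therefore $B=6r\,2^n$ bounds the coordinates of $\omega$, and also $|\omega(h_\alpha)|$ for every root $\alpha$. In particular, short elements have polynomial bitsize.

We can compute $\dim M^I_\eta$ in polynomial time by Weyl's formula. We can also compute the dominant point of a Weyl group orbit, by repeatedly reflecting in a simple root whose coroot is negative on the current point. This takes at most $d$ steps.

### 3.2. Monomial bases and representation matrices

The next lemma computes the top of an irreducible representation without touching the rest.

**Lemma 3.1.** *Suppose we are given a set $I$ of simple roots, an $I$-dominant weight $\eta$, an integral $H$ with $\alpha(H)\le0$ for all $\alpha\in I$, and an integer $D$ in unary. In polynomial time we can decide whether $A=M^I_\eta(H<0)$ has dimension at most $D$. If it does, we can compute a basis of $A$ consisting of weight vectors, together with the rational numbers*
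$$\langle b,b'\rangle,\qquad\langle b,Xb'\rangle,\qquad\langle E_{-\alpha}b,E_{-\beta}b'\rangle.$$
*Here $b,b'$ range over the basis, $X$ over the Chevalley basis of $\mathfrak l_{I,\mathbb C}$ including the basis of $i\mathfrak t$, and $\alpha,\beta$ over the positive roots of $L_I$.*

*Proof.* The space $A$ is stable under $E_\alpha$ for positive roots $\alpha$. We will use the identity
$$\langle E_{-\alpha}b,E_{-\beta}b'\rangle=\langle E_\beta b,E_\alpha b'\rangle+\langle b,[E_\alpha,E_{-\beta}]b'\rangle.\tag{3.1}$$

Say that a weight has *depth* $t$ if it equals $\eta$ minus a sum of $t$ simple roots, and let $A_t$ be the part of $A$ of depth $t$. If $\eta(H)\ge0$, then $A=0$. Otherwise $A_0$ is spanned by a unit highest weight vector $v$.

A vector of weight $\omega$ and depth $t+1$ is a sum of vectors $E_{-\alpha}b$, where $\alpha\in I$ and $b$ has weight $\omega+\alpha$. Since $(\omega+\alpha)(H)\le\omega(H)$, the space $A_{t+1}$ is spanned by those $E_{-\alpha}b$, with $b$ in a weight basis of $A_t$, whose weight is negative on $H$. In particular, $A_t=0$ implies $A_{t+1}=0$.

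Suppose that we know bases and Gram matrices of $A_0,\dots,A_t$, and the matrices of the $E_\alpha$, $\alpha\in I$, on these spaces. For simple roots, $[E_\alpha,E_{-\beta}]=\delta_{\alpha\beta}h_\alpha$. So (3.1) gives all inner products among the vectors $E_{-\alpha}b$ with $b\in A_t$. From these we select a basis of $A_{t+1}$. The same inner products give
$$\langle b',E_\beta E_{-\alpha}b\rangle=\langle E_{-\beta}b',E_{-\alpha}b\rangle,$$
and hence the matrix of $E_\beta\colon A_{t+1}\to A_t$. We stop when a level vanishes or the total dimension exceeds $D$. This takes at most $D+1$ rounds.

Every vector considered is obtained from $v$ by at most $D+1$ simple lowering operators. The inner products of such vectors are integers, by the commutation relations. The norm of $E_{-\alpha}$ is at most the largest value of $|\omega(h_\alpha)|$ on a weight of $M_\eta^I$, by the representation theory of $\mathfrak{sl}_2$. So these integers have polynomial bitsize. The matrices of the simple raising operators are obtained from them by inverting a Gram matrix, and thus have polynomial bitsize too.

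The matrices of the other raising operators on $A$ are obtained by iterated commutators with simple ones, of length at most $d$. Matrix elements of lowering operators follow by taking adjoints, and $i\mathfrak t$ acts through the known weights. Now (3.1) gives the remaining numbers. ∎

### 3.3. Certificates for branching

We also need to certify that given representations occur in the restriction of $M$ to a Levi subgroup. For $\omega\in W\nu$, let $\ell(\omega)$ be the number of positive roots $\alpha$ with $\omega(h_\alpha)<0$.

A *Lakshmibai–Seshadri path* of shape $\nu$ is a piecewise linear map $\pi\colon[0,1]\to i\mathfrak t^*$ with $\pi(0)=0$ that can be described as follows. There are weights $\omega_0,\dots,\omega_q\in W\nu$, positive roots $\beta_1,\dots,\beta_q$ and rational numbers $0=t_0\le t_1\le\dots\le t_{q+1}=1$ such that $\pi$ has velocity $\omega_j$ on $[t_j,t_{j+1}]$, and
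$$\omega_j=s_{\beta_j}\omega_{j-1},\qquad\ell(\omega_j)=\ell(\omega_{j-1})-1,\qquad t_j\,\omega_j(h_{\beta_j})\in\mathbb Z\qquad(1\le j\le q).$$
This is the definition in [10], with the chains between consecutive directions written out. Littelmann's branching rule [10] states that
$$M_\nu|_{L_I}\cong\bigoplus_\pi M^I_{\pi(1)},\tag{3.2}$$
where $\pi$ runs over the Lakshmibai–Seshadri paths of shape $\nu$ all of whose points are $I$-dominant.

**Lemma 3.2.** *Given $I$ and a list of weights $\eta_1,\dots,\eta_m$, the statement that $M^I_{\eta_1}\oplus\dots\oplus M^I_{\eta_m}$ embeds into $M|_{L_I}$ has certificates of polynomial size that can be verified in polynomial time.*

*Proof.* By (3.2), the statement holds if and only if there are $m$ distinct pairs $(j,\pi)$, with $\pi$ an $I$-dominant path of shape $\nu_j$, whose endpoints are $\eta_1,\dots,\eta_m$. The certificate lists these pairs, describing each path as above.

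We have $q\le d$, because $\ell$ decreases. Moreover $0<|\omega_j(h_{\beta_j})|\le B$, so each $t_j$ has denominator at most $B$. Thus the descriptions have polynomial size, and their defining conditions can be checked directly. Dominance is checked at the break points. Two paths are compared at the union of their break points. ∎

### 3.4. SuccinctMomentPolytope is in coNP

The certificate is a triple $(w,H,z)$. Here $w\in W$ is given as a word in the simple reflections, $H\in i\mathfrak t$ is integral, and $z$ is an integer vector. Let $R_w$ be the image under $w$ of the set of negative roots. The verifier proceeds as follows.

1. It checks that $\alpha(H)\le0$ for all simple roots $\alpha$, and that $(wx)(H)<0$.
2. It applies Lemma 3.1 to each summand of $M$, and rejects if $A=M(H<0)$ has dimension greater than $d$. Otherwise it obtains a basis of $A$.
3. It forms the set $\mathcal P$ of pairs $(\beta,b')$, where $\beta$ is a positive root and $b'$ is a basis vector whose weight $\omega$ satisfies $(\omega-\beta)(H)\ge0$. The entries of $z$ are indexed by $\mathcal P$ and describe the vector
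$$\psi=\sum_{(\beta,b')\in\mathcal P}z_{\beta,b'}\,E_{-\beta}b'\ \in M(H\ge0).$$
4. It forms a matrix with rows indexed by the basis vectors $b$ and columns indexed by the roots $\alpha\in R_w$ with $\alpha(H)<0$. These roots are positive, so Lemma 3.1 supplies the entries
$$\langle b,E_\alpha\psi\rangle=\sum_{(\beta,b')\in\mathcal P}z_{\beta,b'}\,\langle E_{-\alpha}b,E_{-\beta}b'\rangle.\tag{3.3}$$
It accepts if and only if this matrix has rank $\dim A$.

All steps take polynomial time. Note that $M(H\ge0)$ is the orthogonal complement of $A$, and that it is preserved by $E_\alpha$ whenever $\alpha(H)\ge0$. For any $\psi\in M(H\ge0)$, the matrix $(\langle b,E_\alpha\psi\rangle)$ therefore has rank $\dim A$ exactly when
$$\operatorname{span}\{E_\alpha\psi:\alpha\in R_w\}+M(H\ge0)=M.\tag{3.4}$$

Suppose that the verifier accepts. Conjugating (3.4) by $w^{-1}$ and using (2.2), we see that $w^{-1}H$ is covering. Since $x(w^{-1}H)<0$, Lemma 2.2 gives $x\notin C_G(M)$.

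Conversely, suppose that $x\notin C_G(M)$. Lemma 2.2 provides a short covering $H'$ with $x(H')<0$. Choose $w$, of length at most $d$, such that $H=wH'$ is nonpositive on the simple roots. Then step 1 succeeds. By (2.2), equation (3.4) holds for some $\psi\in M(H\ge0)$. In particular $\dim A\le d$, so step 2 succeeds.

The matrix entries for this $\psi$ are the numbers $\langle E_{-\alpha}b,\psi\rangle$. Each vector $E_{-\alpha}b$ either lies in $A$, and so is orthogonal to $M(H\ge0)$, or is among the vectors indexed by $\mathcal P$. Projecting $\psi$ orthogonally onto the span of the latter therefore changes no entry.

It follows that some minor of order $\dim A$ of (3.3) is a nonzero polynomial in $z$. Its degree is at most $d$, so it is nonzero at some point of $\{0,\dots,d\}^{\mathcal P}$. Since $|\mathcal P|\le d^2$, this gives an accepted certificate of polynomial size. Hence the problem is in coNP.

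**Corollary 3.3.** *For each fixed group $G$, SuccinctMomentPolytope can be solved in polynomial time.*

*Proof.* Let $\Omega$ consist of the $O(p)$ points obtained from some $\nu_j$ by subtracting at most $d$ simple roots. Suppose that $H$ passes steps 1 and 2. The proof of Lemma 3.1 shows that no weight of depth $d$ is negative on $H$. It also shows that $M(H<0)$ is the same for every element that passes step 1 and has the same signs on $\Omega$.

As $r$ is fixed, there are polynomially many such sign patterns. For each $w$, we enumerate those compatible with step 1 by linear programming, adding one element of $\Omega$ at a time. We choose one $H$ for each pattern and try all of the constantly many vectors $z\in\{0,\dots,d\}^{\mathcal P}$. ∎

### 3.5. SuccinctMomentPolytope is in NP

We first treat the small representation at the end of a chain. This is the rounding argument of [4]. Using Lemma 2.2 in place of their facet bound removes the hypothesis of maximal dimension.

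**Lemma 3.4.** *Let $V'\subseteq M$ be an $L_I$-subrepresentation of dimension at most $d^2$, given by its highest weights, and let $y$ be rational and $I$-dominant. The statement $y\in C_{L_I}(V')$ has certificates of polynomial size that can be verified in polynomial time.*

*Proof.* Apply Lemma 3.1 with $H=-H_0$ to each summand. We obtain a basis of $V'$ in which $\mu=\mu_{L_I}$ is a quadratic map with computable coefficients of polynomial bitsize. Equip $i\mathfrak g$ with the Killing form on its semisimple part and the standard inner product on its center. This induces an invariant norm on $i\mathfrak l_I^*$, whose square can be computed exactly.

Let $Q$ be a common denominator of the coordinates of $y$. Compute an integer $K$ of polynomial bitsize that bounds the norm of every short element, and put $\varepsilon=1/(QK)$. The certificate is a vector $\psi\in V'$ with coordinates in $\mathbb Q[i]$. It is accepted if
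$$\|\mu(\psi)-y\|<\varepsilon.$$

If $y\notin C_{L_I}(V')$, then Lemma 2.2 gives a short $H$ that is nonnegative on the cone and satisfies $y(H)\le-1/Q$. So $y$ has distance at least $\varepsilon$ from the cone. The dominant point of the coadjoint orbit of $\mu(\psi)$ belongs to the cone, and it is at least as close to the dominant point $y$ as $\mu(\psi)$ is [17, Lemma 4.10]. Hence no certificate is accepted.

If $y\in C_{L_I}(V')$, choose $\psi$ with $\mu(\psi)=y$. Then $\|\psi\|^2=y(H_0)$. The Gram matrix of our basis is positive definite with integer entries of polynomial bitsize, so the coordinates of $\psi$ are at most exponentially large. Rounding them to polynomially many binary digits changes $\mu(\psi)$ by less than $\varepsilon$. ∎

The certificate for $x\in C_G(M)$ consists of the data of Theorem 2.5: the chain $H_1,\dots,H_s$, the weights $\eta_i$, the numbers $a_i$, the highest weights of $V'$, and the point $y$. It also contains the certificates from Lemmas 3.2 and 3.4 that are needed below. The verifier proceeds as follows.

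1. It checks that $s\le r$ and that $H_1,\dots,H_s$ is a chain, and computes the sets $I_i$.
2. For each $i<s$, it checks that $a_i\ge0$, that $\dim M^{I_i}_{\eta_i}>d$, and that $\eta_i(H_j)=0$ for $1\le j\le i$. Using Lemma 3.2, it checks that $M^{I_i}_{\eta_i}$ embeds into $M|_{L_i}$.
3. It checks that $\dim V'\le d^2$ and that all highest weights of $V'$ vanish on $H_1,\dots,H_s$. Using Lemma 3.2, it checks that $V'$ embeds into $M|_{L_s}$.
4. It checks that $y$ is $I_s$-dominant and, using Lemma 3.4, that $y\in C_{L_s}(V')$.
5. It checks that $x$ is the dominant point in the Weyl group orbit of $a_0\bar\eta_0+\dots+a_{s-1}\bar\eta_{s-1}+y$.

Each step takes polynomial time. The elements $H_1,\dots,H_i$ are central in $i\mathfrak l_i$, so they act on an irreducible $L_i$-representation through its highest weight. Steps 2 and 3 thus guarantee that the embedded representations lie in $V_i$ and $V_s$, respectively. If the verifier accepts, then $x\in C_G(M)$ by Theorem 2.5.

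Conversely, if $x\in C_G(M)$, then Theorem 2.5 provides such data of polynomial bitsize, and Lemmas 3.2 and 3.4 provide the remaining certificates. Hence the problem is in NP. Together with section 3.4, this proves Theorem 1.2, and with it Theorem 1.1.
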